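\documentclass[aip,preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\T}{\mathbb{T}^2}

\begin{document}

\title{Coexistence of Turing patterns and chimera states in the 2D Brusselator model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of nonlocally coupled Brusselators have shown Turing patterns when the single
node is at rest and chimera states when it oscillates, and it has been argued that the two
cannot share the same kinetic parameters $A$ and $B$. We prove that they coexist for every
$(A,B)$ in the oscillatory regime $B>1+A^2$, at identical values of all parameters and at
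arbitrarily weak rotational coupling. Every sufficiently large $N\times N$ lattice with
coupling range proportional to $N$ carries exponentially many stable stationary patterns
and exponentially many attracting chimera states. The chimeras last for all time. For
almost every relative coupling range, the shape of their coherent domain and their
frequency profile can be prescribed. Both kinds of state are organized by a self-sustained
set of silent nodes, which determines the effective feed rate of all the others.
\end{abstract}

\maketitle

\begin{quotation}
A chemical lattice can break its symmetry by freezing into a stationary pattern, or by
splitting into a synchronized and an unsynchronized region. The first is usually associated
with kinetics at rest and the second with oscillating kinetics. For the Brusselator this
division does not hold. However weak the cross-coupling is, a node can stop oscillating,
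store a large amount of one species and pass its supply on to its neighbors. Many such nodes
stop the whole lattice. Slightly fewer, suitably distributed, let the remaining nodes
oscillate at position-dependent frequencies, locked in one region and drifting in another.
The initial condition decides which of these happens.
\end{quotation}

\section{Introduction}

The aim of this study is to prove that stationary patterns and chimera states occur in one
and the same lattice of identical Brusselators, with no parameter changed.

Stationary chemical patterns were predicted by Turing~\cite{turing}, and the
Brusselator~\cite{prigogine} is a standard model for them. It is known that they can outlast
the stability of the single node. Bar-Eli~\cite{bareli} found stable inhomogeneous steady
states of diffusively coupled oscillating Brusselators, and stable patterns beyond the Hopf
threshold occur near Turing--Hopf points~\cite{dewit}. Such states are also called
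oscillation death, and their connection with Turing-type bifurcations was pointed out in
Ref.~\onlinecite{koseska}.

Chimera states were discovered by Kuramoto and Battogtokh~\cite{kb} and named by Abrams and
Strogatz~\cite{as}. Their theory mostly concerns the continuum limit of phase
oscillators~\cite{omel}. In finite rings they can be transients that collapse to
synchrony~\cite{wolfrum}, so simulations do not establish their permanence. Ashwin and
Burylko~\cite{ab} and Bick and Ashwin~\cite{ba} proved the existence of weak chimeras,
defined by partial frequency locking, in small or modular networks of phase oscillators.

Several works connect the two phenomena. Franovi\'c, Omel'chenko and Wolfrum~\cite{franovic}
traced bump states of active rotators back to Turing patterns. Patterns and chimeras were
simulated in SQUID lattices~\cite{squid}, and chimeras have been related to localized linear
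modes of modular or heterogeneous networks~\cite{asllani,qian}. Simulations have also shown
chimera death~\cite{zakharova} and dead nodes next to synchronized ones~\cite{dutta}.

The closest work is that of Provata~\cite{provata}, whose model we use. She observed Turing
patterns for local diagonal coupling and $B<1+A^2$, and chimeras for nonlocal rotational
coupling and $B>1+A^2$. She concluded that the two cannot be obtained for the same $A$ and
$B$, even with different connectivities, provided that the coupling does not drastically
alter the nodal dynamics.

We show that the exclusion fails at \emph{every} point of the region $B>1+A^2$, with the
\emph{same} connectivity for both states. No restriction to weak coupling can restore it.
The chimeras we construct are asymptotically stable sets of the finite lattice, with a locked
domain and a domain of graded frequencies, each containing a fixed fraction of the nodes.
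We know of no earlier proof that this model has chimeras. The tools are classical: the Hopf
normal form and phase reduction~\cite{kuramoto,kuznetsov}, and continuation in the maximum
norm, as used for networks of bistable units by MacKay and Sepulchre~\cite{mackay}.
Coupling-induced bistability has been proposed before as a source of
chimeras~\cite{yeldesbay}. The new ingredient is a second nodal state which exists for all
small coupling strengths and escapes to infinity in the uncoupled limit.

Section~\ref{sec:model} introduces the model and this silent state.
Section~\ref{sec:turing} treats the Turing structures and Section~\ref{sec:chimera} the
chimeras. Section~\ref{sec:comments} combines the two, and Section~\ref{sec:concl} states
the limits of the results. Two appendices contain auxiliary calculations.

\section{The Model}\label{sec:model}

\subsection{The uncoupled Brusselator Model}

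For $u=(X,Y)$ and a feed rate $a>0$, let
\begin{equation}
F(u;a)=\big(a-(B+1)X+X^2Y,\ BX-X^2Y\big).
\end{equation}
An isolated node obeys $\dot u=F(u;A)$. The field $F(\cdot\,;a)$ has the fixed point
$(a,B/a)$, with Jacobian
\[
J(a)=\begin{pmatrix}B-1&a^2\\-B&-a^2\end{pmatrix},\qquad
\operatorname{tr}J=B-1-a^2,\qquad \det J=a^2 .
\]
For $B>1$ a Hopf bifurcation with frequency $\alpha$ occurs at $a=\alpha:=\sqrt{B-1}$.
The oscillatory regime is $A<\alpha$, and in it
\begin{equation}\label{eq:gap}
4A\alpha<4\alpha^2\le(1+\alpha^2)^2=B^2 .
\end{equation}

Let $v=u-(a,B/a)$ and $\Pi v=\frac12[v_X-i\alpha(v_X+v_Y)]$. For $a$ near $\alpha$ there is
a smooth local coordinate $z=\Psi(v,a)=\Pi v+O(|v|^2+|a-\alpha||v|)$ in which
$\dot u=F(u;a)$ becomes
\begin{equation}\label{eq:nf}
\dot z=\lambda(a)z-g(1+ic)|z|^2z+O(|z|^4+|a-\alpha||z|^3).
\end{equation}
Here $\lambda(a)=i\alpha+(\alpha-i)(\alpha-a)+O((\alpha-a)^2)$. We will use the constants
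\begin{equation}\label{eq:const}
g=\frac{2+\alpha^2}{2\alpha^2},\qquad
c=\frac{4-7\alpha^2+4\alpha^4}{3\alpha(2+\alpha^2)},\qquad
\beta=\frac{1+2\alpha^2}{2\alpha},\qquad \kappa=1+\alpha c .
\end{equation}
All four are positive for every $\alpha>0$. The values of $g$ and $c$ are
classical~\cite{kuramoto} and are rederived in Appendix~\ref{app:hopf}.

\subsection{The coupled Brusselator Model}

The nodes are $j\in(\mathbb Z/N\mathbb Z)^2$. Let $L=2R+1\le N$. Put $G_{jk}=1/(L^2-1)$ if
$k\ne j$ lies in the $L\times L$ window centered at $j$, and $G_{jk}=0$ otherwise. The
lattice of Ref.~\onlinecite{provata}, with the rotational matrix of
Ref.~\onlinecite{omelchenko13}, is
\begin{equation}\label{eq:net}
\dot u_j=F(u_j;A)+\sigma W\big[(Gu)_j-u_j\big],\qquad
W=\begin{pmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{pmatrix}.
\end{equation}
Throughout we assume dominant cross-coupling,
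\[
|\varphi-\pi/2|\le\sigma^2,
\]
and write $W_0$ for $W$ at $\varphi=\pi/2$. The norm $\|\cdot\|$ is the maximum over nodes.
The letter $K$ and the symbol $O(\cdot)$ stand for constants that may change from line to
line but are independent of $\sigma$, $N$, $R$ and the set $S$ introduced next.

Choose a nonempty set $S$ of nodes, the \emph{skeleton}, and let $V$ be its complement.
Write $G_Sw=G(1_Sw)$ and $G_Vw=G(1_Vw)$. Suppose that $G1_S\le q<1$ on $S$. Then
$\|(I-G_S)^{-1}\|\le1/(1-q)$ on functions on $S$, and the equation
\begin{equation}\label{eq:feed}
a=A+G_Sa
\end{equation}
defines an \emph{effective feed} $a_j\in[A,\,A+A/(1-q)]$ at every node. The ratio $a_j/A$
is the mean number of steps, at least one, that the random walk with transition matrix $G$
needs to reach $V$ from $j$. We require
\begin{equation}\label{eq:S}
G1_S\le q<1,\qquad b_k:=\sqrt{B^2-4a_k(G_Va)_k}\ \ge b_*>0\qquad\text{on }S,
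\end{equation}
and allow constants to depend on $A,B,q,b_*$.

On the skeleton we substitute
\[
X_k=\sigma\xi_k,\qquad Y_k=a_k/\sigma+\eta_k .
\]
By Eq.~\eqref{eq:feed}, $\sigma GY=a-A+\sigma(G_S\eta+G_VY)$. Hence Eq.~\eqref{eq:net}
becomes
\begin{subequations}\label{eq:scaled}
\begin{align}
\dot u&=F(u;a)+\sigma\big(G_S\eta+G_VY-Y,\ X-G_VX\big)+O(\sigma^2)&&\text{on }V,
\label{eq:V}\\
\dot\xi&=a\xi^2-(B+1)\xi-(I-G_S)\eta+G_VY+O(\sigma)&&\text{on }S,\label{eq:xi}\\
\dot\eta&=\sigma\big[B\xi-a\xi^2-G_VX+O(\sigma)\big]&&\text{on }S.\label{eq:eta}
\end{align}
\end{subequations}
The remainders are polynomials in $(u|_V,\xi,\eta)$. The stated bounds hold for them and for
their derivatives on bounded sets. They include the term $\sigma(W-W_0)(Gu-u)$, which is
$O(\sigma^2)$. Thus, to leading order, a node of $V$ is a Brusselator with feed $a_j$
instead of $A$.

Divide Eq.~\eqref{eq:eta} by $\sigma$ and set $\sigma=0$. The right-hand sides then vanish at
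\begin{equation}\label{eq:base}
u^0=(a,B/a),\qquad \xi^0=\frac{B-b}{2a},\qquad
\eta^0=(I-G_S)^{-1}\big[a(\xi^0)^2-(B+1)\xi^0+G_V(B/a)\big].
\end{equation}
Note that $\xi^0\ge G_Va/B\ge(1-q)A/B>0$. The deviations $v=u-u^0$, $\hat\xi=\xi-\xi^0$ and
$\hat\eta=\eta-\eta^0$ satisfy
\begin{equation}\label{eq:dev}
\dot{\hat\xi}=-(b+1)\hat\xi-(I-G_S)\hat\eta+e_1,\qquad
\dot{\hat\eta}=\sigma(b\hat\xi+e_2),
\end{equation}
with $e_1=a\hat\xi^2+G_Vv_Y+O(\sigma)$ and $e_2=-a\hat\xi^2-G_Vv_X+O(\sigma)$. Define
\[
\chi=\hat\eta+\frac{\sigma b}{b+1}\hat\xi,\qquad
\cN=\max\big(\|\chi\|,\tfrac14\|\hat\xi\|\big),\qquad
\nu=\frac{(1-q)b_*}{4(1+b_*)} .
\]

\begin{lemma}\label{lem:silent}
Let $\sigma\le\nu/4$ and let $(\hat\xi,\hat\eta)$ solve Eq.~\eqref{eq:dev} with arbitrary
continuous $e_1,e_2$. At any time when $\|e_1\|,\|e_2\|\le\nu\cN/2$, the right derivative of
$\cN$ is at most $-\nu\sigma\cN$.
\end{lemma}

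\begin{proof}
We have $\|\hat\eta-\chi\|\le4\sigma\cN$ and $\|I-G_S\|\le2$. At a node with
$|\hat\xi_k|=4\cN$,
\[
\tfrac{d}{dt}|\hat\xi_k|\le\big[-4+2(1+4\sigma)+\nu/2\big]\cN\le-\cN .
\]
Next, Eq.~\eqref{eq:dev} gives
\[
\dot\chi=\sigma\Big[\frac{b}{b+1}\big(e_1-(I-G_S)\hat\eta\big)+e_2\Big].
\]
At a node with $|\chi_k|=\cN$ we have
$\operatorname{sgn}(\chi_k)\,((I-G_S)\chi)_k\ge(1-q)\cN$. Therefore
$\frac{d}{dt}|\chi_k|\le\sigma(-4\nu+8\sigma+\nu)\cN\le-\nu\sigma\cN$.
\end{proof}

For intermediate ranges, fix $0<r<1/2$, take $R=\lfloor rN\rfloor$, and place node $j$ at
the point $j/N$ of the unit torus $\T$. Let $\cG w(\mathbf x)$ be the mean of $w$ over the
square of side $2r$ centered at $\mathbf x$. Divide $\T$ into $n\times n$ equal cells. We
call $S$ an \emph{$n$-sample} of a function $\varrho$ if, in each cell, the fraction of
nodes belonging to $S$ is within $1/n$ of the mean of $\varrho$ over the cell.

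\begin{lemma}\label{lem:sample}
Let $\varrho$ and $w$ be Riemann integrable, with $p_*\le\varrho\le1-p_*$ for some $p_*>0$.
Let $a^\star$ be a continuous solution of $a^\star=A+\cG(\varrho a^\star)$. If $n$ is large,
and then $N$ is large, the quantities
\[
\|G_Sw-\cG(\varrho w)\|,\qquad \|G_Vw-\cG((1-\varrho)w)\|,\qquad \|a-a^\star\|
\]
are as small as we wish, for all $n$-samples $S$ of $\varrho$. There are at least
$2^{p_*N^2/2}$ such samples.
\end{lemma}

\begin{proof}
Replace $w$ by a function that is constant on cells. The resulting error in any window mean
is controlled by the difference of the upper and lower Darboux sums of $w$. The boundary of
a window meets only $O(n)$ of the $n^2$ cells, and on every other cell the sampling
condition applies. This proves the first two claims.

Taking $w=1$ gives $\|G1_S\|\le1-p_*/2$. Taking $w=a^\star$ shows that
$(I-G_S)(a-a^\star)=G_Sa^\star-\cG(\varrho a^\star)$ is small, which proves the third claim.
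For the count, use $\binom{m}{k}\ge2^{\min(k,m-k)}$ in each cell.
\end{proof}

A sample may be irregular. It may also consist of one solid band in each cell, so that both
the silent and the remaining regions have widths proportional to $N$.

\subsection{Quantitative measures}

For $j\in V$ we define the phase $\theta_j(t)$ as a continuous argument of $\Pi v_j(t)$. It
increases by $2\pi$ with each cycle around $u_j^0$. The mean phase velocity $\omega_j$ means
any limit point of $\theta_j(t)/t$, and $\langle\cdot\rangle$ means any limit point of time
averages. Our estimates hold for all limit points. For a region $U\subset\T$, the local
Kuramoto order parameter $Z_U$ is the modulus of the mean of $e^{i\theta_j}$ over the nodes
of $V$ in $U$.

\section{Turing Structures in 2D}\label{sec:turing}

The lattice comes to rest when the effective feed puts every node of $V$ on the stable side
of its Hopf bifurcation.

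\begin{theorem}\label{thm:turing}
Given $A,B,q,b_*$, there are $\sigma_1,K_1>0$ with the following property. Let
$0<\sigma<\sigma_1$, let $N$ and $R\ge1$ be arbitrary, and let $S$ satisfy
Eq.~\eqref{eq:S} and
\begin{equation}\label{eq:stab}
a_j^2+1-B\ge K_1\sigma\qquad\text{on }V.
\end{equation}
Then Eq.~\eqref{eq:net} has an exponentially stable stationary state with positive
concentrations, at distance $O(\sigma)$ from $(u^0,\xi^0,\eta^0)$. The constants are locally
uniform in $B$.
\end{theorem}

\begin{proof}
\emph{Existence.} Order the unknowns as $(u,\xi,\eta)$. Order the stationary equations as
\eqref{eq:V}, \eqref{eq:eta} divided by $\sigma$, and \eqref{eq:xi}. At $\sigma=0$ their
Jacobian at the point \eqref{eq:base} is block triangular, with diagonal blocks $J(a_j)$,
$b_k$ and $-(I-G_S)$. Its inverse and the second derivatives of the equations are uniformly
bounded in the maximum norm. Newton's iteration with this fixed Jacobian is therefore a
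contraction on a ball of fixed radius. Its fixed point lies at distance $O(\sigma)$ from
the center, and it is positive because $\xi^0$ is bounded below.

\emph{Stability.} Now let $v,\hat\xi,\hat\eta$ denote a solution of the variational equation
at this state. It satisfies Eq.~\eqref{eq:dev} with
$\|e_1\|,\|e_2\|\le\|v\|+K\sigma(\cN+\|v\|)$, and
\[
\dot v_j=J(a_j)v_j+O\big(\sigma(\cN+\|v\|)\big).
\]
For $J=J(a_j)$ let $P_j=a_j^2I+(\operatorname{adj}J)^{T}\operatorname{adj}J$. Since
$J+\operatorname{adj}J=(\operatorname{tr}J)I$,
\[
J^TP_j+P_jJ=-2a_j^2(a_j^2+1-B)\,I .
\]
The norms $|v|_j=(v^TP_jv)^{1/2}$ satisfy $A|v|\le|v|_j\le K|v|$. Put
\[
\mathcal M=\max\Big(\cN,\ \frac{4}{\nu A}\max_{j\in V}|v_j|_j\Big),
\]
so that $\|v\|\le\nu\mathcal M/4$. If $\mathcal M=\cN$, Lemma~\ref{lem:silent} applies for
small $\sigma$. If the maximum is attained at $j\in V$, then Eq.~\eqref{eq:stab} gives
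$\frac{d}{dt}|v_j|_j\le-(K_1/K-K)\sigma|v_j|_j$. For large $K_1$ it follows that
$\mathcal M(t)\le e^{-\nu\sigma t}\mathcal M(0)$.
\end{proof}

Stripes and spots are explicit cases. Let $S$ have density $p$ and be periodic in both
directions, with a period dividing $N$ and $L$. Every window then contains exactly $pL^2$
silent nodes. Put
\[
\mu=\frac{L^2}{L^2-1},\qquad a_p=\frac{A}{1-p}.
\]
We have $G1_S=\mu p$ on $V$ and $G1_V=\mu(1-p)$ on $S$. Equation~\eqref{eq:feed} gives
$a=a_p$ on $V$ and $a=a_p/\mu$ on $S$, so $b^2=B^2-4Aa_p$. Theorem~\ref{thm:turing}
therefore applies, for small $\sigma$, whenever
\begin{equation}\label{eq:window}
\alpha<a_p<\frac{B^2}{4A}.
\end{equation}
By Eq.~\eqref{eq:gap}, such densities $p$ exist throughout the oscillatory regime.

For example, take $A=1$ and $B=2.9$, the values used for chimeras in
Ref.~\onlinecite{provata}. Let $L$ divide $N$, and let $R$ silent rows alternate with $R+1$
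other rows. Then $3/2\le a_p<2$, while $\alpha^2=1.9$ and $B^2/4A=2.1025$. These stripes of
wavelength $2R+1$ are thus stable for \emph{every} $R\ge1$, including the diffusive limit
$R=1$, with one threshold $\sigma_1$.

The periodic patterns lie on a branch that starts at a Turing bifurcation of the uniform
state.

\begin{proposition}\label{prop:branch}
Let $\varphi=\pi/2$ and let $S$ be periodic as above, with Eq.~\eqref{eq:window}. For
$0\le y<a_p$ put
\begin{gather*}
X_V=A+py,\quad X_S=A-(1-p)y,\quad \Lambda=X_VX_S,\quad E=A^2+p(1-p)y^2,\\
\mu\sigma=s=\frac{\Lambda}{2E}\Big[\Lambda+B+\sqrt{(\Lambda+B)^2-4E}\Big],\\
Y_V=\frac{B}{X_V}+\frac{spy}{X_V^2},\qquad Y_S=\frac{B}{X_S}-\frac{s(1-p)y}{X_S^2}.
\end{gather*}
These values on $V$ and $S$ form a smooth curve of stationary states. At $y=0$ it meets the
uniform state, where the spatial mode $1_S-p$ has a zero eigenvalue. As $y\to a_p$ we have
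$\sigma\to0$, and the curve contains the stable states of Theorem~\ref{thm:turing}.
\end{proposition}

\begin{proof}
Let $\Delta=u_S-u_V$. A two-level state is stationary exactly when
\[
F(u_V;A)=-spW_0\Delta,\qquad F(u_S;A)=s(1-p)W_0\Delta .
\]
Adding the two components of each equation gives the stated $X_V$ and $X_S$, with
$y=X_V-X_S$, together with $Y_S-Y_V=y(1/s-1)$. The second components give the stated $Y_V$
and $Y_S$. For $y\neq0$ these relations are compatible exactly when
\[
Es^2-\Lambda(\Lambda+B)s+\Lambda^2=0 .
\]
The discriminant is positive for $0\le y<a_p$, because $4E\le4Aa_p<B^2$.

At $y=0$ the quadratic reduces to $s^2-(A^2+B)s+A^2=\det(J(A)-sW_0)=0$. Since
$(I-G)(1_S-p)=\mu(1_S-p)$, this is the zero-eigenvalue condition. As $y\to a_p$, the two
roots give $X_S/\sigma\to2\mu A/(B\pm b)$. The iteration in Theorem~\ref{thm:turing}
preserves two-level states, and its fixed point has $X_S/\sigma\to\xi^0=2\mu A/(B+b)$. It
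therefore belongs to the root displayed above.
\end{proof}

\section{Chimera states in 2D}\label{sec:chimera}

We now choose the skeleton so that the effective feed lies slightly below $\alpha$ and
varies in space. A positive function $H$ on $\T$ is an \emph{admissible profile} if:
\begin{itemize}
\item[(i)] $H=\cG f$ for a continuous function $f$;
\item[(ii)] $H$ equals a constant $H_*$ on a set $\cC\neq\T$ which is the closure of a
nonempty connected open set and whose boundary has zero area;
\item[(iii)] outside $\cC$, every level set of $H$ has zero area.
\end{itemize}
Appendix~\ref{app:profiles} gives an admissible stripe profile for every $r\ne1/4$. It also
shows that, for almost every $r$, condition (i) holds for all smooth $H$, and $\cC$ can be
any connected domain with smooth boundary.

Write $H_j=H(j/N)$ and $\rho=1-A/\alpha$, and let $C$ be the set of nodes of $V$ that lie in
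$\cC$. Constants may now depend on $A,B,r$ and $H$.

\begin{theorem}\label{thm:chimera}
Let $B>1+A^2$ and $0<r<1/2$, and let $H$ be admissible. There are $\sigma_0,k_*>0$ and a
function $\varepsilon(\sigma)$, tending to $0$ as $\sigma\to0$, such that the following
holds for $0<\sigma<\sigma_0$, $N\ge N_0(\sigma)$ and $R=\lfloor rN\rfloor$.

Equation~\eqref{eq:net} has at least $2^{k_*N^2}$ disjoint, compact, asymptotically stable
invariant sets. Each has a skeleton $S$ of density $\rho+O(\sigma^{4/5})$ and an open
neighborhood $\cU$. Every solution starting in $\cU$ remains positive and has these
properties.
\begin{itemize}
\item[(a)] On $S$, $X_k=O(\sigma)$ and $Y_k=a_k/\sigma+O(1)$ for all $t\ge0$. On $V$, for
large $t$,
\[
|\Pi v_j|=\sigma^{2/5}\big[(\alpha H_j/g)^{1/2}+O(\sigma^{1/5})\big].
\]
\item[(b)] \emph{Frequency profile.} For $j\in V$,
$\ \omega_j=\alpha-\kappa\sigma^{4/5}H_j+O(\sigma)$.
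\item[(c)] \emph{Coherence.} No two nodes of $C$ ever slip by a cycle, and
\[
\limsup_{t\to\infty}\ \max_{j,k\in C}|\theta_j-\theta_k|\le K\varepsilon(\sigma).
\]
In particular their mean phase velocities are exactly equal.
\item[(d)] \emph{Incoherence.} For $j,k\in V$ with $H_j\neq H_k$,
\[
\big|\langle e^{i(\theta_j-\theta_k)}\rangle\big|\le K\sigma^{1/5}/|H_j-H_k| .
\]
\end{itemize}
The size of $\cU$ in the maximum norm does not depend on $N$, and the initial phases outside
$C$ are arbitrary.
\end{theorem}

\begin{proof}
Put $\gamma=\sigma^{1/5}$. The amplitudes will be of order $\gamma^2$, the frequency spread
of order $\gamma^4$, and the coupling is $\gamma^5$.

\medskip\noindent\emph{Step 1: the skeleton.} Define
\[
f_\gamma=f+\gamma\,\frac{\beta(1-\rho)}{\kappa}\,1_{\cC},\qquad
a^\star=\alpha-\gamma^4\cG f_\gamma,\qquad
\varrho=\frac{\alpha-A-\gamma^4f_\gamma}{a^\star}.
\]
Then $a^\star=A+\cG(\varrho a^\star)$ and $\varrho=\rho+O(\gamma^4)$. Let $S$ be any
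$n$-sample of $\varrho$, with $n\ge\gamma^{-4}$. Apply Lemma~\ref{lem:sample} with $w=1$ and
$w=1_{\cC}$. For $n$ and then $N$ large we obtain, at all nodes,
$G1_S=\rho+O(\gamma^4)$ and
\begin{equation}\label{eq:h}
a_j=\alpha-\gamma^4h_j,\qquad
h_j=H_j+\gamma\frac{\beta}{\kappa}(G1_C)_j+O(\gamma^2).
\end{equation}
The term of order $\gamma$ is chosen to cancel a known effect~\cite{ko}: oscillators with
different numbers of locked neighbors are detuned from each other.

Since $\alpha(1-\rho)=A$, we have $G_Va=A+O(\gamma^4)$ and $b^2=B^2-4A\alpha+O(\gamma^4)$.
By Eq.~\eqref{eq:gap}, condition \eqref{eq:S} holds with $q$ and $b_*$ depending only on $A$
and $B$. Moreover $(I-G_S)1=1-\rho+O(\gamma^4)$. So Eq.~\eqref{eq:base} shows that $\xi^0$
and $\eta^0$ equal constants, depending only on $A$ and $B$, up to $O(\gamma^4)$.

\medskip\noindent\emph{Step 2: the neighborhood and the silent nodes.} Let
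$m_j=(\alpha h_j/g)^{1/2}$, and fix constants with $0<m_-\le m_j\le m_+$ for all small
$\gamma$. Choose $M$ so that $|v|\le M|\Pi v|/(3m_+)$ for all $v\in\mathbb R^2$. A constant
$d\le m_-/4$ will be fixed in Step~6. Let $\cU$ be the set of states such that
\begin{equation}\label{eq:U}
\cN<8M\gamma^2/\nu,\qquad
\big|\gamma^{-2}\Pi v_j-m_je^{i\theta_j^0}\big|<d\quad(j\in V)
\end{equation}
for some angles $\theta_j^0$ that are all equal on $C$.

Consider a solution starting in $\cU$, on the maximal time interval on which
\begin{equation}\label{eq:apriori}
\|v\|\le M\gamma^2,\qquad \cN\le8M\gamma^2/\nu .
\end{equation}
There $\|e_1\|,\|e_2\|\le2M\gamma^2$ for small $\gamma$. By Lemma~\ref{lem:silent}, $\cN$
decreases at rate $\nu\sigma$ whenever $\cN\ge4M\gamma^2/\nu$. So the second bound in
Eq.~\eqref{eq:apriori} cannot be the first to fail. Also, by Eq.~\eqref{eq:dev},
$\hat\eta=O(\gamma^2)$ and $\dot{\hat\eta}=O(\gamma^7)$.

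\medskip\noindent\emph{Step 3: the amplitude equation.} By Step~1, Eq.~\eqref{eq:V} reads
\[
\dot v_j=F(u_j^0+v_j;a_j)
+\gamma^5\big[f_0+\big((G_S\hat\eta)_j,0\big)+W_0(G_Vv-v)_j\big]+O(\gamma^9),
\]
where the vector $f_0$ depends only on $A$ and $B$. Pass to $z_j=\Psi(v_j,a_j)$. We have
$D_v\Psi=\Pi+Q(v,\cdot)+O(\gamma^4)$ for a fixed bilinear map $Q$. We also have
$\Pi W_0v=i\beta\,\Pi v+\beta'\,\overline{\Pi v}$ for a constant $\beta'$
(Appendix~\ref{app:hopf}). With Eq.~\eqref{eq:nf} this gives
\[
\dot z_j=i\alpha z_j+\gamma^5(s_j+o_j)+\mathcal R_j(z)+O(\gamma^8),
\]
where
\begin{align*}
s_j&=\Pi f_0+\tfrac12(1-i\alpha)(G_S\hat\eta)_j,\qquad
o_j=c_1\bar z_j+\beta'(G_V\bar z)_j,\\
\mathcal R_j(z)&=\gamma^4(\alpha-i)h_jz_j-g(1+ic)|z_j|^2z_j
+\gamma^5\big[c_0z_j+i\beta(G_Vz)_j\big].
\end{align*}
The complex constants $c_0,c_1$ are the same for all nodes, and their values are not needed.

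The term $s_j$ is slow and $o_j$ rotates backwards: $\dot s_j=O(\gamma^7)$ and
$\dot o_j=-i\alpha o_j+O(\gamma^5)$. Consequently
\[
w_j=z_j+\gamma^5\Big(\frac{s_j}{i\alpha}+\frac{o_j}{2i\alpha}\Big)
\qquad\text{satisfies}\qquad
\dot w_j=i\alpha w_j+\mathcal R_j(w)+O(\gamma^8).
\]
Put $w_j=\gamma^2e^{i\alpha t}\zeta_j$, and let a prime denote the derivative with respect
to $\tau=\gamma^4t$. Then $\Pi v_j=\gamma^2e^{i\alpha t}[\zeta_j+O(\gamma^2)]$ and
\begin{equation}\label{eq:SL}
\zeta_j'=(\alpha-i)h_j\zeta_j-g(1+ic)|\zeta_j|^2\zeta_j
+\gamma\big[c_0\zeta_j+i\beta(G_V\zeta)_j\big]+O(\gamma^2).
\end{equation}
These error bounds hold at every instant of the interval of Step~2, so no limit on its
length is involved.

\medskip\noindent\emph{Step 4: amplitudes.} Equation~\eqref{eq:SL} gives
$|\zeta_j|'=g|\zeta_j|(m_j^2-|\zeta_j|^2)+O(\gamma)$. With Eq.~\eqref{eq:U},
\[
\big||\zeta_j|-m_j\big|\le2d\,e^{-\tau/K}+K\gamma .
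\]
Hence $|\Pi v_j|\le2m_+\gamma^2$ and $\|v\|\le\frac23M\gamma^2$. Thus
Eq.~\eqref{eq:apriori} holds for all $t\ge0$. This proves (a) and positivity.

\medskip\noindent\emph{Step 5: phases.} Introduce the isochron phase
$\psi_j=\arg\zeta_j-c\ln(|\zeta_j|/m_j)$. Its derivative is
$\operatorname{Im}[(1-ic)\zeta_j'/\zeta_j]$, in which the cubic term cancels. So, at all
times,
\begin{equation}\label{eq:drift}
\psi_j'=-\kappa h_j+O(\gamma)=-\kappa H_j+O(\gamma).
\end{equation}
After a time $\tau_1=K\ln(1/\gamma)$ we have $\zeta_j=m_je^{i\psi_j}+O(\gamma)$ and
$\theta_j=\alpha t+\psi_j+O(\gamma)$. This proves (b).

For (d), average the identity
\[
\big(e^{i(\psi_j-\psi_k)}\big)'=i\big[\kappa(H_k-H_j)+O(\gamma)\big]e^{i(\psi_j-\psi_k)}
\]
over time. The left side has mean zero, so
$|H_j-H_k|\,|\langle e^{i(\psi_j-\psi_k)}\rangle|\le K\gamma$. Replacing $\psi$ by $\theta$
changes the mean by $O(\gamma)$.

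\medskip\noindent\emph{Step 6: locking of $C$.} For $\tau\ge\tau_1$, Eq.~\eqref{eq:SL} gives
the finer equation
\begin{equation}\label{eq:phase}
\psi_j'=-\kappa h_j+\gamma c_2
+\gamma\beta\sum_{k\in V}G_{jk}\frac{m_k}{m_j}\,\Gamma(\psi_k-\psi_j)+O(\gamma^2),
\end{equation}
with $\Gamma(x)=\cos x+c\sin x$ and $c_2=\operatorname{Im}[(1-ic)c_0]$. Fix $j\in C$. Call
$k\in V\setminus C$ \emph{near} if $|H_k-H_*|\le\gamma^{1/2}$, and \emph{far} otherwise. Set
\[
\varepsilon(\sigma)=\gamma^{1/2}
+\operatorname{area}\{\mathbf x\notin\cC:\ |H(\mathbf x)-H_*|\le\gamma^{1/2}\}.
\]
By (iii), $\varepsilon\to0$ as $\sigma\to0$. Taking the closure of the set in this formula
adds only points of $\partial\cC$. Hence, for large $N$, the near nodes contribute
$O(\varepsilon)$ to the sum in Eq.~\eqref{eq:phase}.

For far nodes $|h_j-h_k|\ge\gamma^{1/2}/2$. Let $\tilde\Gamma(x)=\sin x-c\cos x$ and
\[
T_j=\beta\sum_{k\ \mathrm{far}}G_{jk}\frac{m_k}{m_j}\,
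\frac{\tilde\Gamma(\psi_k-\psi_j)}{\kappa(h_j-h_k)},\qquad
\tilde\psi_j=\psi_j-\gamma T_j .
\]
Then $\tilde\psi_j-\psi_j=O(\gamma^{1/2})$. By Eq.~\eqref{eq:drift}, $\gamma T_j'$ equals
the far part of the coupling term in Eq.~\eqref{eq:phase}, up to $O(\gamma^{3/2})$. For
$k\in C$ we have $m_k/m_j=1+O(\gamma)$. Inserting Eq.~\eqref{eq:h}, we find
\[
\tilde\psi_j'=-\kappa H_*+\gamma c_2
+\gamma\beta\sum_{k\in C}G_{jk}\big[\Gamma(\tilde\psi_k-\tilde\psi_j)-1\big]
+O(\gamma\varepsilon).
\]
Now $\Gamma(x)-1=cx+O(x^2)$, and $\beta c>0$. For a vector $x$ on $C$ write
$\operatorname{osc}x=\max x-\min x$ and
$(\mathcal Lx)_j=\sum_{k\in C}G_{jk}(x_k-x_j)$. Let $D=\operatorname{osc}\tilde\psi$. In the
time $t_*=\gamma\beta c(\tau-\tau_1)$,
\begin{equation}\label{eq:lock}
\frac{d\tilde\psi}{dt_*}=\text{const}+\mathcal L\tilde\psi+O(D^2+\varepsilon).
\end{equation}

We claim that
$\operatorname{osc}(e^{t_*\mathcal L}x)\le Ke^{-t_*/K}\operatorname{osc}x$. This is
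Doeblin's argument. Cover $\cC$ by finitely many open squares of side $r/4$ centered in its
interior. Since $\cC$ is connected, any two of them are joined by a chain of intersecting
squares. Distinct nodes in intersecting squares are linked, with $G_{jk}\ge N^{-2}$. For
large $n$ and $N$, each square contains at least $N^2/K$ nodes of $C$.

Let $\hat G$ be the restriction of $G$ to $C$. Counting paths along a chain shows that, for
any $j,k\in C$, there is $l\le K$ with $(\hat G^{\,l})_{jk}\ge1/(KN^2)$. Entrywise,
$e^{\mathcal L}\ge e^{-1}e^{\hat G}$. So all entries of the stochastic matrix
$e^{\mathcal L}$ are at least $1/(KN^2)$. Since $|C|\ge N^2/K$, this matrix contracts
$\operatorname{osc}$ by a fixed factor, and the claim follows.

Duhamel's formula for Eq.~\eqref{eq:lock} now gives
\[
D(t_*)\le Ke^{-t_*/K}D(0)+K\int_0^{t_*}e^{-(t_*-t')/K}\big(D(t')^2+\varepsilon\big)\,dt' .
\]
By Eqs.~\eqref{eq:U} and \eqref{eq:drift}, the spread of the phases on $C$ up to time
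$\tau_1$, and hence $D(0)$, is at most $Kd+K\gamma\tau_1+K\gamma^{1/2}$. Fix $d$ small,
independently of $\gamma$ and $N$, and then take $\gamma$ small. The quadratic term is
absorbed by Gronwall's inequality, and $D(t_*)\le K[D(0)e^{-t_*/K}+\varepsilon]$ for all
$t_*\ge0$. This proves (c).

\medskip\noindent\emph{Step 7: the attracting sets.} All estimates are uniform over $\cU$.
After a fixed time, every solution from $\cU$ satisfies $\cN\le4M\gamma^2/\nu$, and it
satisfies the second condition in Eq.~\eqref{eq:U} with $K\varepsilon<d/2$ in place of $d$.
It therefore stays in a fixed compact subset of $\cU$. The $\omega$-limit set of $\cU$ is
then compact, invariant and asymptotically stable. Different skeletons give disjoint sets by
(a), and Lemma~\ref{lem:sample} supplies the count.
\end{proof}

\section{General comments on the coexistence of the two kinds of pattern}
\label{sec:comments}

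Combining the two theorems gives the main result.

\begin{corollary}\label{cor:main}
Let $B>1+A^2$ and $r\in(0,1/2)$ with $r\ne1/4$. There is $k_*>0$ such that, for all
sufficiently small $\sigma>0$, all $|\varphi-\pi/2|\le\sigma^2$ and all $N\ge N_0(\sigma)$,
the lattice \eqref{eq:net} with $R=\lfloor rN\rfloor$ has both at least $2^{k_*N^2}$
exponentially stable nonuniform stationary states and at least $2^{k_*N^2}$ attracting
chimera states.
\end{corollary}

\begin{proof}
The chimeras are given by Theorem~\ref{thm:chimera} and Appendix~\ref{app:profiles}. For the
stationary states, choose $p$ satisfying Eq.~\eqref{eq:window}. Apply
Lemma~\ref{lem:sample} with $\varrho=p$ and $a^\star=a_p$. For every sample, $G1_S$, $a$ and
$G_Va$ are close to $p$, $a_p$ and $A$. So Eqs.~\eqref{eq:S} and \eqref{eq:stab} hold with
fixed margins, and Theorem~\ref{thm:turing} applies.
\end{proof}

The chimeras meet both criteria used in Ref.~\onlinecite{provata}, evaluated on the
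oscillating nodes. By (b), for large $N$ the spread of mean phase velocities is
\[
\Delta\omega=\kappa\sigma^{4/5}(\max H-\min H)+O(\sigma)>0 .
\]
If $U$ is a square or the whole torus, then, as first $N\to\infty$ and then $\sigma\to0$,
\begin{equation}\label{eq:Z}
\langle Z_U^2\rangle\to
\left(\frac{\operatorname{area}(U\cap\cC)}{\operatorname{area}U}\right)^2 .
\end{equation}
To see this, expand $Z_U^2$ as a sum over pairs of nodes. By (c), a pair in $C$ contributes
$1+O(\varepsilon)$. By (d), any other pair contributes at most
$\min(1,K\gamma/|H_j-H_k|)$. The corresponding integral tends to zero by (iii) and dominated
convergence. Finally, the density of $V$ is asymptotically uniform. The order parameter thus
tends to $1$ in the coherent domain and to $0$ outside it, and its global value lies
strictly in between.

A small change of one parameter also connects the two kinds of state on the \emph{same}
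skeleton. Take $S$ from Theorem~\ref{thm:chimera} and lower $B$ to
$B'=B-3\alpha\sigma^{4/5}\max H$. The effective feed does not depend on $B$, and
Eq.~\eqref{eq:h} gives
\[
a_j^2+1-B'\ge\tfrac12\alpha\sigma^{4/5}\max H\ge K_1\sigma
\]
for small $\sigma$. By Theorem~\ref{thm:turing}, the skeleton that carries a chimera at $B$
carries a stable stationary pattern at $B'$.

The construction does not extend below the Hopf line. If $B<1+A^2$, then $a_j\ge A$ implies
Eq.~\eqref{eq:stab} for small $\sigma$, so every skeleton satisfying Eq.~\eqref{eq:S}
carries a stable stationary state.

\section{Conclusions}\label{sec:concl}

Stable stationary patterns and permanent chimera states coexist in the 2D Brusselator
lattice throughout the oscillatory regime. The stability of an isolated node does not decide
between them. What decides is the effective feed $a_j$, which the lattice generates itself
and which can lie on either side of $\sqrt{B-1}$. The proviso of
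Ref.~\onlinecite{provata}, that the coupling leave the nodal dynamics essentially unchanged,
is violated at arbitrarily small $\sigma$, because a silent node with $Y\sim1/\sigma$ has an
effect of order one.

The results have limits. We use the term Turing pattern for a stable, stationary, nonuniform
state. Proposition~\ref{prop:branch} links the periodic ones to a Turing bifurcation, but
their stability is proved only at the weak-coupling end of the branch, where they could
equally be called oscillation death. Our chimeras have amplitude of order $\sigma^{2/5}$.
They contain a fraction close to $1-A/\sqrt{B-1}$ of silent nodes, which is small only near
the Hopf line. We have not computed $\sigma_0$ or $N_0$, and we make no claim about the
particular states simulated at $\sigma=1$ and $N=64$ in Ref.~\onlinecite{provata}. It remains
open whether those states are permanent, and whether chimeras exist in this model at $R=1$.

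\appendix

\section{Coefficients at the Hopf bifurcation}\label{app:hopf}

Let $a=\alpha$, and in this appendix let $z=\Pi v$. Then $v_X=z+\bar z$ and
$v_Y=-(z+\bar z)+(i/\alpha)(z-\bar z)$. The coefficient of $z$ in
$\Pi W_0v=\frac12[v_Y-i\alpha(v_Y-v_X)]$ is $i(1+2\alpha^2)/(2\alpha)=i\beta$.

The nonlinear part of $F$ is the vector $(1,-1)$ multiplied by
$(B/\alpha)v_X^2+2\alpha v_Xv_Y+v_X^2v_Y$, and $\Pi(1,-1)=1/2$. With $k=1/\alpha-\alpha$,
\[
\dot z=i\alpha z+\tfrac12\Big[k(z+\bar z)^2+2i(z^2-\bar z^2)-(z+\bar z)^3
+\tfrac{i}{\alpha}(z+\bar z)^2(z-\bar z)\Big].
\]
Writing the nonlinear terms as $\sum g_{lm}z^l\bar z^m/(l!\,m!)$, we read off
\[
g_{20}=k+2i,\qquad g_{11}=k,\qquad g_{02}=k-2i,\qquad g_{21}=-3+i/\alpha .
\]
The Poincar\'e normal form theorem (Ref.~\onlinecite{kuznetsov}, Sec.~3.5) gives a
near-identity polynomial change of variable, smooth in the parameter, that removes all
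quadratic and cubic terms except $|z|^2z$. At the bifurcation the coefficient of this term is
\[
\frac{i}{2\alpha}\Big(g_{20}g_{11}-2|g_{11}|^2-\frac13|g_{02}|^2\Big)+\frac{g_{21}}2
=-\frac{2+\alpha^2}{2\alpha^2}-i\,\frac{4-7\alpha^2+4\alpha^4}{6\alpha^3}.
\]
This equals $-g(1+ic)$ with the values in Eq.~\eqref{eq:const}. The polynomial
$4-7x+4x^2$ has negative discriminant, so $c>0$. The expansion of $\lambda(a)$ follows from
the trace and determinant of $J(a)$.

\section{Admissible profiles}\label{app:profiles}

\emph{Stripes.} Let $r\neq1/4$ and $r'=\min(r,1/2-r)<1/4$. On the circle $[-1/2,1/2]$ put
\[
f_1(x)=\max(1/4-|x|,0),\qquad I(x)=\int_{x-r'}^{x+r'}f_1 .
\]
Then $I$ is even and vanishes for $|x|\ge1/4+r'$. For $0<x<1/4+r'$ we have
$I'(x)=f_1(x+r')-f_1(x-r')<0$. Take $f(\mathbf x)=1+f_1(x_1)$. Then
\[
\cG f=1+\frac{I(x_1)}{2r}\quad(r<1/4),\qquad
\cG f=1+\frac{1/16-I(x_1+1/2)}{2r}\quad(r>1/4).
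\]
In both cases $H=\cG f$ is admissible. It has one coherent stripe, of width $1/2-2r'$, and
an arch-shaped profile across the complementary stripe.

\emph{General shapes.} The Fourier multiplier of $\cG$ is
$\prod_{l=1,2}\sin(2\pi rk_l)/(2\pi rk_l)$. By the Borel--Cantelli lemma, for almost every
$r$ there is $c_r>0$ with $|\sin(2\pi rk)|\ge c_rk^{-2}$ for all integers $k\ne0$. For such
$r$ the inverse multiplier grows polynomially, so every $C^\infty$ function $H$
satisfies (i).

Now let $\cC\ne\T$ be the closure of a connected open set with smooth boundary. Solve
$-\nabla^2w=1$ outside $\cC$, with $w=0$ on $\partial\cC$. Put $H=1$ on $\cC$ and
$H=1+e^{-1/w}$ elsewhere. Then $H$ is smooth. On each component of the complement of $\cC$,
the function $w$ is positive, real analytic and nonconstant, so its level sets have zero
area. Hence $H$ is admissible. This covers, for example, any finite family of disjoint
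incoherent discs in a coherent background.

\end{document}
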